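\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\kk}{\mathsf k}
\newcommand{\cC}{\mathcal C_{\ell,n}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Surj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Cohen--Lenstra with roots of unity for fixed $q$]{Cohen--Lenstra heuristics with roots of unity over a fixed finite field}
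\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime dividing $q-1$. Lipnowski, Sawin and Tsimerman found the distribution of the $\ell$-part of the class group of a random hyperelliptic curve over $\F_q$, together with two bilinear invariants, when the genus and $q$ both tend to infinity. We keep $q$ fixed and show that, as the genus grows, each of their probabilities is correct up to an error $q^{-\frac14\log_\ell q+O(1)}$. We also show that the moments attached to groups of size polynomial in $q$, even if known exactly, can never give more than a power saving. The additional input is a family of signed moments, which come from the Weil representation of a finite unitary group.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the $\ell$-part of the class group of a random hyperelliptic curve over a finite field $\F_q$ containing the $\ell$th roots of unity, for an odd prime $\ell$. Lipnowski, Sawin and Tsimerman \cite{LST} attached two invariants $\omega,\psi$ to this group and constructed a measure $\mu$ on the resulting triples. They conjectured that for each $q$ the triples equidistribute according to $\mu$ as the genus grows. They proved equidistribution, without a rate, when $q$ tends to infinity as well.

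We keep $q$ fixed and prove their conjecture up to an error which is smaller than any power of $q$. We are not able to remove this error, so the conjecture itself remains open.

\subsection{A main result}

Throughout, $\ell$ is an odd prime, $n\ge1$, and $q$ is an odd prime power with $\ell^n\,\|\,q-1$. We write $\rk G=\dim_{\F_\ell}G/\ell G$. Let $C$ be uniformly random among the isomorphism classes of hyperelliptic curves of genus $g$ over $\F_q$, and put $A_C=\Pic^0(C)(\F_q)_\ell$. For a finite abelian $\ell$-group $G$, let $\mu(G)$ be the probability predicted in \cite{LST} for the event $A_C\cong G$; it is recalled in \S\ref{s-beg}. For instance,
\[\mu(0)=c_\ell:=\prod_{i\ge0}(1-\ell^{-2i-1})=\prod_{i\ge1}(1+\ell^{-i})^{-1}.\]
Here is our result with $\omega$ and $\psi$ left out. The full version is Theorem \ref{main}.

\begin{thm}\label{intro} Fix $q$ and an integer $k\ge0$.
\begin{enumerate}
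\item If $\ell^k|G|<\sqrt q$, then
\[\limsup_{g\to\infty}\big|\Prob(A_C\cong G)-\mu(G)\big|\le2\ell^{-k^2}\mu(G).\]
\item If $\ell^k<\sqrt q$, then
\[\limsup_{g\to\infty}\ \sum_{r\ge0}\left|\Prob(\rk A_C=r)-\frac{c_\ell}{\prod_{i=1}^r(\ell^i-1)}\right|\le3\ell^{-k^2}.\]
\end{enumerate}
\end{thm}

For the largest admissible $k$ we have $\ell^{-k^2}=q^{-\frac14\log_\ell q+O_G(1)}$. As an example, take any odd $q\equiv1\bmod3$ with $q>3^8$. Then for all large $g$, the proportion of curves with class number prime to $3$ is within $3\cdot10^{-8}$ of $c_3=0.63900457\ldots$. Taking $k=1$, every $\ell$-group of order less than $\sqrt q/\ell$ occurs with positive lower density.

\subsection{Prior work}

Malle \cite{Malle} proposed a corrected Cohen--Lenstra distribution for $n=1$, and Garton \cite{Garton} derived it from random symplectic matrices. Ellenberg, Venkatesh and Westerland \cite{EVW} used homological stability for Hurwitz spaces to estimate the moments $\E\,\#\Sur(A_C,G)$ up to $O_G(q^{-1/2})$ as $g\to\infty$. This estimate was refined to account for $\omega$ in \cite{LT}, and for both $\omega$ and $\psi$ in \cite[Theorem 3.4]{LST}. Sawin and Wood \cite{SW} treat nonabelian analogues as $q\to\infty$.

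Landesman and Levy \cite{LL} computed the stable homology of these Hurwitz spaces. They deduced the exact limit of the $G$-moment, and of its refinement by $\omega$, for fixed $q$ that is large in terms of $G$. We use their topological theorem. Ma \cite{Ma} has since obtained the stability slope $1/(2r+3)$, where $r=\rk G$. With the trivial bound on Betti numbers, this covers $q>(2|G|)^{4r+6}$. For no fixed $q$ are infinitely many moments known; see \cite{Ellenberg}.

With roots of unity present, such results give at best a power of $q$ as the error in the distribution. We prove in Proposition \ref{limits} that knowing all moments with $|G|\le q^B$, refined by $\omega$ and $\psi$, still leaves $\Prob(A_C=0)$ undetermined by at least $c_\ell\ell^{-1}q^{-B}$.

\subsection{Plan of the paper}

Section \ref{s-beg} collects what we need from \cite{LST}, and Section \ref{s-results} states the results in full. In Section \ref{s-characters} we write ordinary and signed moments as averages of characters. In Section \ref{s-braid} we bound the cohomology of braid groups with coefficients in the corresponding representations. Section \ref{s-count} computes the moments, and Section \ref{s-inversion} passes from moments to probabilities. Section \ref{s-limits} shows that the signed moments are necessary, and that the exponent $k^2$ is nearly the best they can give.

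\subsection{Signed moments}

Let us isolate the main idea. M\"obius inversion writes $\Prob(A_C=0)$ as an alternating series whose $j$th term is about $\ell^{-j(j+1)/2}$ times the $\F_\ell^j$-moment. Without roots of unity this moment is $1$ and the series converges very quickly. With roots of unity it is $\ell^{j(j-1)/2}$, and the $j$th term has size $\ell^{-j}$.

The missing information is the parity of the rank. Something similar happens for Selmer groups, where parity is supplied by root numbers \cite{HB}. Here there is no root number. However, $(-\ell)^{\rk A_C}$ is the trace of Frobenius on a Weil representation of dimension only $\ell^{2g}$. This lets us prove that the \emph{signed moments}
\[\E\big[(-\ell)^{\rk A_C}\,\#\Sur(A_C,G)\big]\]
tend to zero when $\ell|G|<\sqrt q$. We then know $\E\,x^{\rk A_C}$ at $x=-\ell^j$ as well as at $x=\ell^j$, and interpolation at these points converges at the rate $\ell^{-k^2}$.

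\section{Bilinearly enhanced groups and symplectic similitudes}\label{s-beg}

\subsection{The category and the measure}

Let $G$ be a finite abelian $\ell$-group and $G^\vee=\Hom(G,\Q/\Z)$. An element $\omega\in\wedge^2G\subset G\otimes G$ defines a pairing $\omega_m$ on $G^\vee[\ell^m]$ by $\omega_m(a/\ell^m,b/\ell^m)=(a\otimes b)(\omega)/\ell^m$, for $a,b:G\to\Z/\ell^m$. Let $\cE(G)$ be the set of pairs $\omega\in(\wedge^2G)[\ell^n]$, $\psi:G^\vee[\ell^n]\to G[\ell^n]$ such that
\begin{equation}\label{compat}
\beta(\psi(\ell^{m-n}\alpha))=\alpha(\psi(\ell^{m-n}\beta))+2\omega_m(\alpha,\beta)\qquad(m\ge n,\ \alpha,\beta\in G^\vee[\ell^m]).
\end{equation}
It is an abelian group, covariant in $G$. The triples $G^\bullet=(G,\omega_G,\psi_G)$ with $(\omega_G,\psi_G)\in\cE(G)$ are the \emph{bilinearly enhanced groups} of \cite{LST}. They form a category $\cC$, whose morphisms are the homomorphisms pushing one pair forward to the other.

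Put $S(G)=|\Sym^2(G[\ell^n])|$. Then
\begin{equation}\label{countE}
|\cE(G)|=|(\wedge^2G)[\ell^n]|\cdot S(G).
\end{equation}
Indeed, write $G=\bigoplus\Z/\ell^{e_i}$ with $e_1\ge e_2\ge\cdots$, and write $\psi$ as a matrix $(\psi_{ij})$, where $\psi_{ij}$ is the component from the $i$th summand to the $j$th. For $i<j$, the relations \eqref{compat} between these two summands are all multiples of one with $m=\max(e_i,n)$. That relation expresses $\psi_{ij}$ in terms of $\psi_{ji}$ and $\omega$. So $\omega$ and the entries $\psi_{ji}$ with $i\le j$ are free parameters.

By \cite[Theorem 2.3]{LST}, there is a probability measure $\mu$ on $\cC$ given by
\[\mu(G^\bullet)=\frac{c_\ell}{|\Aut G^\bullet|\,S(G)}\]
if $\psi_G$ is invertible, and by $\mu(G^\bullet)=0$ otherwise. Its $G^\bullet$-moment is $1/S(G)$ for every $G^\bullet$. The number $\mu(G)$ is the total mass of the objects with underlying group $G$.

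\subsection{Similitudes and curves}

Let $T=\Z_\ell^{2g}$, with its symplectic form $\langle\,,\rangle$ and the corresponding element $\omega_T\in\wedge^2T$. Let $\Gamma\subset\GSp(T)$ consist of the similitudes whose multiplier is $1$ modulo $\ell^n$. Let $\GSp^{(q)}\subset\Gamma$ be the coset of $\Sp(T)$ with multiplier $q$.

For $\phi:T\to G$, put $\Gamma_\phi=\{F\in\Gamma:\phi F=\phi\}$. Given $\alpha\in G^\vee[\ell^n]$, choose $v\in T$ with $\alpha\circ\phi=\ell^{-n}\langle\cdot,v\rangle$. If $F\in\Gamma_\phi$ then $(F-1)v\in\ell^nT$, and we set
\begin{equation}\label{psi}
\psi_\phi(F)(\alpha)=\phi\big(\ell^{-n}(F-1)v\big)\in G[\ell^n].
\end{equation}
This does not depend on $v$.

For $F\in\GSp^{(q)}$ with $\det(F-1)\ne0$, the group $A_F=T/(F-1)T$ is given in \cite[\S3.1]{LST} the structure of an object $A_F^\bullet$ of $\cC$, with invertible $\psi$. By construction, the surjections $A_F^\bullet\to G^\bullet$ are the surjections $\phi:T\to G$ with
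\[\phi F=\phi,\qquad\tfrac{q-1}{2\ell^n}\,\phi_*\omega_T=\omega_G,\qquad\psi_\phi(F)=\psi_G.\]
By \cite[Lemma 8.10]{LST}, if $g$ is large in terms of $G$ and $F$ is Haar-random, then
\begin{equation}\label{haar}
\E_{F\in\GSp^{(q)}}\,\#\Sur(A_F^\bullet,G^\bullet)=1/S(G).
\end{equation}

Fix a generator of $\Z_\ell(1)$. For a curve $C/\F_q$ of genus $g$, take $T$ to be the Tate module of the Jacobian and $F$ the Frobenius. Then $A_F\cong A_C$, and we write $A_C^\bullet=A_F^\bullet$.

\section{Statements of results}\label{s-results}

Let $\mu_g^q$ be the law of $A_C^\bullet$. In the next two theorems we assume $g\ge g_0$. The number $g_0$, the exponent $\delta>0$ and the implied constants depend only on $\ell,n,G,k$. In particular they do not depend on $q$.

\begin{thm}\label{main} Let $G^\bullet\in\cC$ and $k\ge0$. If $\ell^k|G|<\sqrt q$, then
\[|\mu_g^q(G^\bullet)-\mu(G^\bullet)|\le2\ell^{-k^2}\mu(G^\bullet)+O(q^{-\delta g}).\]
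If $\ell^k<\sqrt q$, then the sum in Theorem \ref{intro}(2) is at most $3\ell^{-k^2}+O(q^{-\delta g})$.
\end{thm}

Summing over the objects with underlying group $G$ gives Theorem \ref{intro}. Letting $g,q\to\infty$ and then $k\to\infty$ recovers the equidistribution theorem of \cite{LST}. The arithmetic input is the following.

\begin{thm}\label{moments} Let $G^\bullet\in\cC$.
\begin{enumerate}
\item If $|G|<\sqrt q$, then $\E\,\#\Sur(A_C^\bullet,G^\bullet)=1/S(G)+O(q^{-\delta g})$.
\item If $\ell|G|<\sqrt q$, then $\E\big[(-\ell)^{\rk A_C}\,\#\Sur(A_C^\bullet,G^\bullet)\big]=O(q^{-\delta g})$.
\end{enumerate}
\end{thm}

Theorem \ref{main} also controls all groups at once. The error is now dominated by the groups of order near or above $\sqrt q$.

\begin{cor}\label{tv} We have $\limsup_{g\to\infty}\sum_{G^\bullet}|\mu_g^q(G^\bullet)-\mu(G^\bullet)|\ll\ell/\sqrt q$, with an absolute implied constant.
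\end{cor}

\section{Moments as characters}\label{s-characters}

Put $K=\overline\Q_\ell$ and $\kk=\overline\F_\ell$. A \emph{reduction} of a $K$-representation with finite image means the reduction to $\kk$ of a stable lattice. In Sections \ref{s-characters}--\ref{s-count} we fix $G^\bullet$, write $G=\bigoplus_{i=1}^r\Z/\ell^{e_i}$ with $r=\rk G$, and put $G'=\bigoplus_{i=1}^r\Z/\ell^{e_i+n}$.

\subsection{Ordinary moments}

The first lemma recasts \cite[Lemmas 9.1 and 9.4]{LST} in terms of representations.

\begin{lemma}\label{Mchi} There are representations $M_\chi$ of $\Gamma$ over $K$ with finite image, indexed by the characters $\chi$ of $\Hom(G^\vee[\ell^n],G[\ell^n])$, with the following properties.
\begin{enumerate}
\item $\#\Sur(A_F^\bullet,G^\bullet)$ is the average over $\chi$ of $\chi(\psi_G)^{-1}\tr(F\mid M_\chi)$.
\item As a representation of $\Sp(T)$, $M_\chi$ is a direct sum of subrepresentations of $K[\Hom(T,G')]$.
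\item Some reduction of $M_\chi$ is a direct summand of $\kk[\Hom(T,G)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F_1F_2-1=F_1(F_2-1)+(F_1-1)$, formula \eqref{psi} shows that $\psi_\phi$ is a homomorphism on $\Gamma_\phi$. It also shows that $\psi_{\phi\gamma^{-1}}(\gamma F\gamma^{-1})=\psi_\phi(F)$ for $\gamma\in\Gamma$.

Let $\mathcal O$ be the set of surjections $\phi:T\to G$ with $\frac{q-1}{2\ell^n}\phi_*\omega_T=\omega_G$. It is stable under $\Gamma$, because $\ell^n\omega_G=0$. Define
\[M_\chi=\bigoplus_{\phi\in\mathcal O/\Gamma}\Ind_{\Gamma_\phi}^\Gamma(\chi\circ\psi_\phi).\]
The trace of $F$ on $M_\chi$ is the sum of $\chi(\psi_\phi(F))$ over the $\phi\in\mathcal O$ fixed by $F$. This gives (1).

Lift $\phi$ to $\phi':T\to G'$. If $F$ fixes $\phi'$, then $\phi'(\ell^{-n}(F-1)v)$ lies in $G'[\ell^n]$, which maps to zero in $G$. So $\psi_\phi$ vanishes on $\Gamma_{\phi'}$, and Frobenius reciprocity gives (2).

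Finally, $\chi$ has $\ell$-power order and so is trivial modulo the maximal ideal. Hence $\kk[\mathcal O]$ is a reduction of $M_\chi$, which gives (3).
\end{proof}

\subsection{The Weil representation}

Choose $\eta\in\F_{\ell^2}^\times$ with $\bar\eta=-\eta$. The space $W=T\otimes\F_{\ell^2}$ has the nondegenerate Hermitian form $\eta\langle x,\bar y\rangle$. As $\dim W$ is even, the Weil representation $\Omega$ of $\mathrm U(W)$ has character $\gamma\mapsto(-\ell)^{\dim\ker(\gamma-1)}$ \cite[Corollary 4.9.2]{Gerardin}. Since $n\ge1$, the group $\Gamma$ maps to $\Sp(T/\ell T)\subset\mathrm{SU}(W)$. Thus $\Omega$ is a representation of $\Gamma$, and
\begin{equation}\label{weil}
\tr(F\mid\Omega)=(-\ell)^{\rk A_F}.
\end{equation}

\begin{lemma}\label{noinv} Let $T'\subset T$ be a unimodular sublattice of rank $2r+2$. Then $\Omega\otimes M_\chi$ has no nonzero $\Sp(T')$-invariants.
\end{lemma}

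\begin{proof}
By Lemma \ref{Mchi}(2), it suffices to show that the stabilizer in $\Sp(T')$ of any $\phi':T\to G'$ has no invariants in $\Omega$.

The restriction of $\phi'$ to $T'$ factors through the pairings with some $r$ vectors of $T'$. By induction on $r$, these lie in a unimodular sublattice of rank $2r$. Its orthogonal complement in $T'$ is a hyperbolic plane $P\subset\ker\phi'$, so $\Sp(P)$ fixes $\phi'$.

The group $\Sp(P)$ acts on $\Omega$ through $\mathrm{SL}_2(\F_\ell)$. The latter consists of the identity, $\ell^2-1$ transvections, and $\ell^3-\ell^2-\ell$ elements without the eigenvalue $1$. The sum of the character of $\Omega$ over it is therefore
\[\ell^{2g-2}\big(\ell^2-\ell(\ell^2-1)+\ell^3-\ell^2-\ell\big)=0.\qedhere\]
\end{proof}

For a lattice $L$, let $\bar S(L)$ be the quotient of $\Sym(L\otimes\kk)$ by the $\ell$th powers of the elements of $L\otimes\kk$. The next fact is known (see \cite{Zalesskii}); we give the short proof.

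\begin{lemma}\label{weilmod} A reduction of $\Omega$ has an $\Sp(T)$-stable filtration whose associated graded module is $\bar S(T)$.
\end{lemma}

\begin{proof}
We work with $\mathrm{SU}(W)$, which acts on $\bar S(T)=\kk[x_1,\dots,x_{2g}]/(x_i^\ell)$. Let $\gamma\in\mathrm{SU}(W)$ be semisimple with $\dim\ker(\gamma-1)=m$. Its eigenvalues have product $1$ and are permuted by $\lambda\mapsto\lambda^{-\ell}$. So the Brauer character of $\bar S(T)$ at $\gamma$ is
\[\ell^m\prod_{\lambda\ne1}\frac{1-\lambda^\ell}{1-\lambda}=\ell^m\prod_{\lambda\ne1}\frac{1-\lambda^{-1}}{1-\lambda}=(-\ell)^m,\]
which is that of $\Omega$. It remains to see that the homogeneous components of $\bar S(T)$ are irreducible, for they are then the composition factors of the reduction.

The monomials have distinct weights under the operators $x_i\partial_i$, and the operators $x_i\partial_j$ connect any two monomials of the same degree. So each component is irreducible for the algebraic group $\mathrm{GL}_{2g}$, hence for $\mathrm{SL}_{2g}$. Its highest weight $(\ell-1,\dots,\ell-1,b,0,\dots,0)$, with $0\le b<\ell$, is $\ell$-restricted. By Steinberg's restriction theorem \cite{Steinberg}, it stays irreducible on $\mathrm{SU}(W)$.
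\end{proof}

\section{Cohomology of braid groups}\label{s-braid}

Let $N=2g+1$. The braid group $B_N$ acts on $\Lambda=\Z^N$, the generator $\sigma_i$ replacing $(a_i,a_{i+1})$ by $(2a_i-a_{i+1},a_i)$. As $N$ is odd, $\Lambda$ is the direct sum of the fixed line through $(1,\dots,1)$ and the kernel of the alternating sum.

This kernel has the basis $v_i=(0,\dots,1,1,\dots,0)$, with ones in positions $i$ and $i+1$, and $\sigma_i$ acts on it as the transvection in $v_i$. By the Picard--Lefschetz formula, it is the monodromy representation on $H_1$ of the curves $y^2=f(x)$, with $f$ monic and squarefree of degree $N$. We identify its $\ell$-adic completion with $T$. By A'Campo \cite{ACampo}, the image of $B_N$ contains the level $2$ subgroup of $\Sp_{2g}(\Z)$, so it is dense in $\Sp(T)$.

In this section and the next, the pair $(M,D)$ is either
\[(M_\chi,\ |G|)\qquad\text{or}\qquad(\Omega\otimes M_\chi,\ \ell|G|).\]
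We write $M=M^{\Sp(T)}\oplus M'$ as representations of $\Gamma$. Our goal is the following estimate.

\begin{prop}\label{cohom} If $D<\sqrt q$, then $\sum_i\dim H^i(B_N,M')\,q^{-i/2}=O(q^{-\delta g})$ for $g\ge g_0$.
\end{prop}

\subsection{Vanishing in low degrees}

The next lemma is a variant of a theorem of Ellenberg and Shusterman on braided vector spaces \cite[Theorem 1.1.1]{ES}. Like theirs, it rests on the spectral sequence of \cite{EVW}.

\begin{lemma}\label{vanish} Let $U$ be a $K$-representation of $B_N$ with finite image, and suppose that $U^{B_d}=0$ for some $d\le N$. Then $H_i(B_m,U)=0$ whenever $d+i(d+1)\le m\le N$.
\end{lemma}

\begin{proof}
We induct on $i$, the case $i=0$ being clear. The group $B_m$ acts on an $(m-2)$-connected complex of arcs whose set of $(p-1)$-simplices is $B_m/B_{m-p}$ \cite[\S5]{EVW}. This gives a spectral sequence with $E^1_{p,j}=H_j(B_{m-p},U)$ for $0\le p\le m$. It converges to zero in total degrees below $m$, and $d^1:E^1_{1,i}\to E^1_{0,i}$ is the natural map.

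If $m>i(d+1)$, the groups $E^1_{p,i-p+1}$ with $p\ge2$ vanish by induction. Hence $H_i(B_{m-1},U)\to H_i(B_m,U)$ is onto. For $m\ge d+i(d+1)$ we may apply this $d$ times, so
\[H_i(B_{m-d},U)\to H_i(B_m,U)\]
is onto. The copy of $B_d$ on the last $d$ strands centralizes $B_{m-d}$. It acts on the source through its action on $U$, and the displayed map is invariant under this action. The average over the finite image of this $B_d$ is the zero operator on $U$. So the map is zero.
\end{proof}

\begin{lemma}\label{range} There is $\theta>0$, depending only on $\ell,n,G$, such that $H^i(B_N,M')=0$ for $i<\theta N$ and $g\ge g_0$.
\end{lemma}

\begin{proof}
Recall that $H^i(B_N,M')$ is dual to the homology of the dual representation.

Suppose $M=\Omega\otimes M_\chi$. The group $B_{2r+3}$ has dense image in $\Sp(T')$, where $T'$ is spanned by $v_1,\dots,v_{2r+2}$. So the claim follows from Lemmas \ref{noinv} and \ref{vanish}.

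Suppose $M=M_\chi$. Let $c$ be the set of involutions in $G'\rtimes\{\pm1\}$. With the Hurwitz action, $c^N$ is the $B_N$-set $\Lambda\otimes G'$. Landesman and Levy \cite[Theorem 1.4.2]{LL} prove that there are constants $I,J$, depending only on $G'$, such that
\[H_i(B_N,\Q[O])\to H_i(B_N,\Q)\]
is an isomorphism for every orbit $O\subset c^N$ and all $N>Ii+J$. In this range, every nontrivial irreducible constituent of $K[c^N]$ therefore has vanishing $H_i$. Since $K[c^N]$ is self-dual, the same holds for $H^i$. Now $\Hom(T,G')\cong T\otimes G'\subset c^N$, so Lemma \ref{Mchi}(2) shows that $M'$ is a sum of such constituents.
\end{proof}

\subsection{Betti numbers in the remaining degrees}

The trivial bound $2^ND^N$ on the Betti numbers is too weak for Proposition \ref{cohom}. We improve it by reducing modulo $\ell$, where the braiding becomes triangular. Lyndon word bases for diagonal and triangular braidings go back to Kharchenko \cite{Kharchenko} and Ufer \cite{Ufer}. Reduction modulo a prime was used to study Nichols algebras in \cite{HMV}.

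\begin{lemma}\label{pbw} Let $(V,\sigma)$ be a braided vector space of dimension $D$ over $\kk$. Suppose that $V$ has an ordered basis, and that there are signs $\varepsilon(b)=\pm1$, such that
\[-\sigma(a\otimes b)\in\varepsilon(b)\,b\otimes a+\sum_{b'<b}b'\otimes V\]
for all basis vectors $a,b$. Then for $0<z<1$,
\[\sum_{N\ge0}\sum_i\dim H^i(B_N,V^{\otimes N})\,D^{-i}z^N<\infty.\]
\end{lemma}

\begin{proof}
Let $\mathfrak A=\bigoplus_NV^{\otimes N}$ be the quantum shuffle algebra of $(V,-\sigma)$. Its product is the sum of the positive braid lifts of the shuffle permutations, with each crossing acting by $-\sigma$. The Fox--Neuwirth cochain complex of $B_N$ with coefficients in $V^{\otimes N}$ is the weight $N$ part of the reduced bar complex of $\mathfrak A$. Thus, by \cite{ETW} in dual form,
\[H^i(B_N,V^{\otimes N})\cong\Tor^{\mathfrak A}_{N-i}(\kk,\kk)_N.\]
The words in our basis form a basis of $\mathfrak A$. We order them lexicographically.

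\emph{Step 1: the contribution of one shuffle.} Shuffle the words $u$ and $v$ by moving the first letter of $v$ leftwards to its final position, then the second, and so on. Once a letter has arrived, nothing at or before its position changes again. An error term created while it moves has a smaller letter in that position and the same letters before it. So the shuffle contributes the ordinary shuffled word, with a sign $\varepsilon(b)$ for each crossing made by a letter $b$ of $v$, plus smaller words. Let $\epsilon(u,v)$ be the sign for moving all of $v$ past all of $u$.

\emph{Step 2: the leading term of a product.} Each word $u$ is uniquely a nonincreasing concatenation of Lyndon words. Let $a_l(u)$ be the multiplicity of the Lyndon word $l$, and let $u*v$ be the word with multiplicities $a_l(u)+a_l(v)$.

By Radford's theorem \cite[Theorem 6.1]{Reutenauer}, the ordinary shuffle product over $\Z$ of the Lyndon factors of a word $w$ equals $(\prod_la_l(w)!)\,w$ plus a nonnegative combination of smaller words. Apply this to $u$, $v$ and $u*v$. By positivity, every shuffle of $u$ and $v$ is at most $u*v$, and at most $\prod_l\binom{a_l(u)+a_l(v)}{a_l(u)}$ shuffles give $u*v$. That many are obtained by moving whole Lyndon factors. By Step 1, we therefore have in $\mathfrak A$
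\begin{equation}\label{leading}
u\cdot v=\beta(u,v)\prod_l\binom{a_l(u)+a_l(v)}{a_l(u)}_{\epsilon(l,l)}u*v+\text{smaller words}.
\end{equation}
Here the binomial coefficients are Gaussian, and $\beta(u,v)=\prod_{l<l'}\epsilon(l,l')^{a_l(u)a_{l'}(v)}$.

\emph{Step 3: the filtration.} As $u*v$ is the largest shuffle of $u$ and $v$, it is strictly increasing in each variable among words of a given length. We may therefore filter the bar complex by giving $[u_1|\cdots|u_j]$ the degree $u_1*\cdots*u_j$. The graded differential uses only the leading term of \eqref{leading}. Since $\beta$ is bimultiplicative for $*$, rescaling $[u_1|\cdots|u_j]$ by $\prod_{a<b}\beta(u_a,u_b)$ removes $\beta$ from the differential.

What remains is the bar complex of $\bigotimes_l\mathfrak D_{\epsilon(l,l)}$. Here $\mathfrak D_{\pm1}$ has a basis $\gamma_a$, $a\ge0$, with $\gamma_a\gamma_b=\binom{a+b}a_{\pm1}\gamma_{a+b}$. We say that $\gamma_a$ has size $a$. In the factor indexed by $l$ it has weight $a|l|$.

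\emph{Step 4: summation.} We have $\mathfrak D_1\cong\bigotimes_{i\ge0}\kk[y_i]/(y_i^\ell)$, with $y_i$ of size $\ell^i$. We also have $\mathfrak D_{-1}\cong\kk[y]/(y^2)\otimes\mathfrak D_1$, where $y$ has size $1$ and the sizes in $\mathfrak D_1$ are doubled. The generating functions of their total $\Tor$ groups, graded by size, are thus
\[P_1(t)=\prod_{i\ge0}\frac{1+t^{\ell^i}}{1-t^{\ell^{i+1}}},\qquad P_{-1}(t)=\frac{P_1(t^2)}{1-t}.\]
Both converge for $|t|<1$.

A class of size $a$ in $\Tor_j$ has $j\le a$. In the factor indexed by $l$, it contributes $a|l|$ to $N$ and at least $a(|l|-1)$ to $i$. By the K\"unneth formula, the sum in the lemma is at most
\[\prod_lP_{\epsilon(l,l)}\big(z^{|l|}D^{1-|l|}\big).\]
There are at most $D^m$ Lyndon words of length $m$, so $\sum_lz^{|l|}D^{1-|l|}\le Dz/(1-z)$. Every argument is at most $z$, so the product converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cohom}]
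Let $V=\kk[G]$ if $M=M_\chi$, and $V=\kk[G][x]/(x^\ell)$ if $M=\Omega\otimes M_\chi$. Then $\dim V=D$, and $V^{\otimes N}$ is $\kk[\Lambda\otimes G]$ or $\bar S(\Lambda)\otimes\kk[\Lambda\otimes G]$ respectively. The action of $B_N$ comes from the algebra automorphism $\sigma$ of $V\otimes V$ given by
\[[a]\otimes[b]\mapsto[2a-b]\otimes[a],\qquad x\otimes1\mapsto2x\otimes1+1\otimes x,\qquad1\otimes x\mapsto-x\otimes1.\]

The ring $V$ is local, say with maximal ideal $\mathfrak m$. For $a,b\in V$ we have $\sigma(a\otimes1)\equiv1\otimes a$ modulo $\mathfrak m\otimes V$, and $\sigma(1\otimes b)=\iota(b)\otimes1$, where the automorphism $\iota$ acts by $-1$ on $\mathfrak m/\mathfrak m^2$. So for $b\in\mathfrak m^j$,
\[\sigma(a\otimes b)\equiv(-1)^j\,b\otimes a\pmod{\mathfrak m^{j+1}\otimes V}.\]
Hence Lemma \ref{pbw} applies to a basis adapted to the powers of $\mathfrak m$, in which deeper elements are declared smaller.

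By Lemmas \ref{Mchi}(3) and \ref{weilmod} and the splitting of $\Lambda$, some reduction of $M$ has a filtration whose associated graded module is a direct summand of $V^{\otimes N}$. Betti numbers of $B_N$ do not decrease under reduction, or on passing to an associated graded module. So for each $0<z<1$,
\[\sum_i\dim H^i(B_N,M')\,D^{-i}\ll_z z^{-N}.\]
By Lemma \ref{range}, the sum in the proposition is then $\ll_z z^{-N}(D/\sqrt q)^{\theta N}$. As $q\ge D^2+1$, we have $D/\sqrt q\le q^{-\delta_0}$ for some $\delta_0>0$ depending only on $D$. Take $z=3^{-\theta\delta_0/2}$.
\end{proof}

\section{Proof of Theorem \ref{moments}}\label{s-count}

Let $\cB\subset\mathbb A^{2g+3}_{\F_q}$ be the space of squarefree binary forms $f$ of degree $2g+2$, so that $|\cB(\F_q)|=q^{N+2}(1-q^{-1})(1-q^{-2})$. The curves $y^2=f$ give a map $\pi_1(\cB)\to\Gamma$, which sends the Frobenius at $f\in\cB(\F_q)$ to an element $F_f\in\GSp^{(q)}$.

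\begin{lemma}\label{equi} If $D<\sqrt q$, then
\[\E_{f\in\cB(\F_q)}\tr(F_f\mid M)=\E_{F\in\GSp^{(q)}}\tr(F\mid M)+O(q^{-\delta g}).\]
\end{lemma}

\begin{proof}
The trace on $M^{\Sp(T)}$ is constant on $\GSp^{(q)}$, and the trace on $M'$ has Haar average zero there. So we must bound $\sum_f\tr(F_f\mid M')$.

For a variety $Z/\F_q$ carrying a family of curves of genus $g$, let $\mathcal M$ be the lisse sheaf attached to the dual of $M'$. It has finite monodromy. Put
\[h(Z)=\sum_j\dim H^j_c(Z_{\overline\F_q},\mathcal M)\,q^{j/2}.\]
By the trace formula and Deligne's bound on weights, our sum has absolute value at most $h(\cB)$.

Let $\cB'\to\cB$ be the finite \'etale cover on which a root of $f$ is marked. Then $h(\cB)\le h(\cB')$. The locus where the marked root is $\infty$ is $Y=\mathbb G_m\times\Conf_N$, where $\Conf_N$ is the space of monic squarefree polynomials of degree $N$. Moving the marked root to $\infty$ identifies the complement of $Y$ with $\mathbb A^1\times Y$, compatibly with the curves. After pulling back along the squaring map of $\mathbb G_m$, the family over $Y$ comes from $\Conf_N$. Therefore
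\[h(\cB)\le(q+1)\,h(Y)\le(q+1)(q+\sqrt q)\,h(\Conf_N).\]

On $\Conf_N$, the sheaf $\mathcal M$ is geometrically trivialized by a cover defined by an $\ell$-power level structure. This cover extends to a finite \'etale cover over the Witt vectors of $\overline\F_q$. Ordered configuration space has a relative normal crossings compactification over $\Z$, so the cohomology agrees with that over $\mathbb C$, as in \cite[Proposition 7.7]{EVW}. By Poincar\'e duality,
\[h(\Conf_N)=q^N\sum_i\dim H^i(B_N,M')\,q^{-i/2}.\]
Now apply Proposition \ref{cohom}.
\end{proof}

Multiply Lemma \ref{equi} by $\chi(\psi_G)^{-1}$ and average over $\chi$. By Lemma \ref{Mchi}(1) and \eqref{weil}, the left side becomes the ordinary or the signed moment. For $M=M_\chi$ the main term is $1/S(G)$, by \eqref{haar}. For $M=\Omega\otimes M_\chi$ it is zero, by Lemma \ref{noinv}. This proves Theorem \ref{moments} with the average taken over $\cB(\F_q)$.

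It remains to pass to isomorphism classes. These are the orbits of $\mathrm{GL}_2(\F_q)\times\F_q^\times$, acting by $f\mapsto\lambda^2f\circ\gamma$. Call $f$ \emph{special} if it is an eigenvector of some nonscalar $\gamma$. All other forms have stabilizers of order $2(q-1)$.

The ratio of two forms in one eigenspace of $\gamma$ is a function on $\mathbb P^1/\langle\gamma\rangle$. So the eigenspace embeds in a linear system of degree at most $g+1$ on a projective line, and has dimension at most $g+2$. Hence there are at most $q^3\cdot q\cdot q^{g+2}$ special forms, while there are $\gg q^{2g-1}$ isomorphism classes. The two probability measures on curves thus differ by $O(q^{7-g})$ in total variation. The functions being averaged are bounded by $D^{2g}$, so the two averages differ by $O((D^2/q)^{g-7})=O(q^{-\delta g})$. \qed

\section{Proof of Theorem \ref{main}}\label{s-inversion}

\subsection{Interpolation}

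By Euler's expansion,
\[\Phi(x):=c_\ell\prod_{i\ge1}(1+\ell^{-i}x)=\sum_{s\ge0}w_sx^s,\qquad w_s=\frac{c_\ell}{\prod_{i=1}^s(\ell^i-1)}.\]
The product formula and the $\ell$-binomial theorem give
\begin{equation}\label{nodes}
\Phi(\ell^j)=\prod_{i=0}^{j-1}(1+\ell^i)=\sum_{a=0}^j\binom ja_\ell\ell^{\binom a2}\quad(j\ge0),\qquad\Phi(-\ell^j)=0\quad(j\ge1).
\end{equation}
We will also use the standard identity
\begin{equation}\label{newton}
y^j=\sum_{a=0}^j\binom ja_Q\ \prod_{i=0}^{a-1}(y-Q^i).
\end{equation}

\begin{lemma}\label{interp} Let $P(x)=\sum p_sx^s$ be a polynomial with nonnegative coefficients. Suppose that $|P(x)-\Phi(x)|\le\varepsilon$ for $x=1,\pm\ell,\dots,\pm\ell^k$. Then
\[|p_0-c_\ell|\le2c_\ell\,\ell^{-k^2}+O_{\ell,k}(\varepsilon),\qquad\sum_s|p_s-w_s|\le3\ell^{-k^2}+O_{\ell,k}(\varepsilon).\]
\end{lemma}

\begin{proof}
Put $Q=\ell^2$ and $\Pi(x)=\prod_{j=1}^k(x^2-Q^j)$, and write $t=\lfloor s/2\rfloor$. Expanding $1/\Pi$ at infinity shows that the quotient in the Euclidean division of $x^s$ by $\Pi$ is
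\[R_s(x)=\sum_{0\le d\le t-k}h_d(Q,\dots,Q^k)\,x^{s-2k-2d},\]
where $h_d$ is the complete symmetric polynomial. So $R_s$ has nonnegative coefficients, and $R_s(1)=h_{t-k}(1,Q,\dots,Q^k)=\binom tk_Q$.

Summing over $s$, we get $P=L_P+\Pi R_P$ and $\Phi=L_\Phi+\Pi R_\Phi$. Here $L_P,L_\Phi$ have degree less than $2k$, and $R_P,R_\Phi$ have nonnegative coefficients. The sums for $\Phi$ converge because $w_s$ decays faster than any exponential. The values at $\pm\ell^j$ show that $L_P=L_\Phi+O(\varepsilon)$. The value at $1$ then shows that $R_P(1)=R_\Phi(1)+O(\varepsilon)$.

Put $b=|\Pi(0)|\,R_\Phi(1)$. Both $R_P(0)$ and $R_\Phi(0)$ lie between $0$ and $R_\Phi(1)+O(\varepsilon)$, so
\[|p_0-c_\ell|\le b+O(\varepsilon).\]
The absolute values of the coefficients of $R_P-R_\Phi$ add up to at most $2R_\Phi(1)+O(\varepsilon)$, so
\[\sum_s|p_s-w_s|\le2b\prod_{j=1}^k(1+Q^{-j})+O(\varepsilon).\]

It remains to compute $b$. Separating even and odd $s$, we find
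\[Q^{jt}=\tfrac12(1+\ell^{-j})\,\ell^{js}+\tfrac12(1-\ell^{-j})(-\ell^j)^s.\]
By \eqref{nodes} and Gauss's identity $\prod_{i=1}^j(1+\ell^i)=\sum_a\binom ja_Q\ell^{j-a}$, it follows that
\[\sum_sw_sQ^{jt}=\ell^{-j}\prod_{i=1}^j(1+\ell^i)=\sum_{a=0}^j\binom ja_Q\ell^{-a}\qquad(j\ge0).\]
Comparing with \eqref{newton} gives $\sum_sw_s\prod_{i=0}^{a-1}(Q^t-Q^i)=\ell^{-a}$ for all $a$. Hence
\[b=\ell^{k(k+1)}\sum_sw_s\binom tk_Q=\frac{\ell^{k(k+1)}\,\ell^{-k}}{\prod_{i=0}^{k-1}(Q^k-Q^i)}=\frac{\ell^{-k^2}}{\prod_{j=1}^k(1-Q^{-j})}.\]
The lemma follows, since for $\ell\ge3$ we have
\[c_\ell\prod_{j\ge1}(1-Q^{-j})=\prod_{j\ge1}(1-\ell^{-j})>\frac12,\qquad\prod_{j\ge1}\frac{1+Q^{-j}}{1-Q^{-j}}<\frac32.\qedhere\]
\end{proof}

\subsection{From moments to probabilities}

Let $G^\bullet$ have rank $r$, and suppose that $\ell^k|G|<\sqrt q$. Define
\[P(x)=\sum_sp_sx^s=S(G)\cdot\E\big[x^{\rk A_C-r}\,\#\Sur(A_C^\bullet,G^\bullet)\big].\]
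This is a polynomial with nonnegative coefficients. We check the hypothesis of Lemma \ref{interp}.

Let $G_j=G\oplus\F_\ell^j$. If $\rk A_C=r+s$, each surjection $A_C^\bullet\to G^\bullet$ has exactly $\ell^{jr}\prod_{i=0}^{j-1}(\ell^s-\ell^i)$ lifts to a surjection of groups $A_C\to G_j$. Each lift is a morphism for exactly one pair in the fiber of $\cE(G_j)\to\cE(G)$ over $(\omega_G,\psi_G)$. This homomorphism is onto, because $G_j\to G$ splits. By \eqref{countE}, the fiber has $\ell^{jr+\binom j2}S(G_j)/S(G)$ elements.

Summing Theorem \ref{moments} for $G_j$ over this fiber, we obtain
\begin{align*}
\sum_sp_s\prod_{i=0}^{j-1}(\ell^s-\ell^i)&=\ell^{\binom j2}+O(q^{-\delta g})&&(0\le j\le k),\\
\sum_sp_s(-\ell)^s\prod_{i=0}^{j-1}(\ell^s-\ell^i)&=O(q^{-\delta g})&&(0\le j\le k-1).
\end{align*}
By \eqref{nodes}, and \eqref{newton} with $Q=\ell$, this says that $P(x)=\Phi(x)+O(q^{-\delta g})$ for $x=1,\pm\ell,\dots,\pm\ell^k$. So Lemma \ref{interp} applies. For $G=0$, its second conclusion is the second assertion of Theorem \ref{main}.

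For the first assertion we may assume that $\psi_G$ is invertible, since otherwise $\mu_g^q(G^\bullet)=\mu(G^\bullet)=0$. Let $\phi:A^\bullet\to G^\bullet$ be a surjection. Then $\psi_G=\phi\circ\psi_A\circ\phi^\vee$ maps $G^\vee[\ell]$ onto $G[\ell]$, so $\phi$ maps $A[\ell]$ onto $G[\ell]$. If $\rk A=r$, it follows that $\phi$ is injective on $A[\ell]$, and hence is an isomorphism. Therefore
\[p_0=S(G)\,|\Aut G^\bullet|\,\mu_g^q(G^\bullet)=c_\ell\,\mu_g^q(G^\bullet)/\mu(G^\bullet).\]
The first conclusion of Lemma \ref{interp} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{tv}]
Let $G$ have order $\ell^m$ and type $e_1\ge\dots\ge e_r$. Then $|\wedge^2G|=\ell^{\sum(i-1)e_i}$ and $|\Aut G|\ge(2/3)^r\ell^{\sum(2i-1)e_i}$. By \eqref{countE},
\[\mu(G)\le|\wedge^2G|/|\Aut G|\le\ell^{-m}(3/2)^r\,3^{-\sum(i-1)e_i}.\]
Summing over $r$ and $e_2,\dots,e_r$, the groups of order $\ell^m$ have total mass $O(\ell^{-m})$.

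Let $m_0$ be maximal with $\ell^{m_0}<\sqrt q$. By Theorem \ref{main}, the objects of order at most $\ell^{m_0}$ contribute $O(\sum_k\ell^{k-m_0-k^2})=O(\ell^{-m_0})$ to the limit superior. The other objects have $\mu$-mass $O(\ell^{-m_0})$. As both measures have total mass $1$, the same then holds in the limit for their $\mu_g^q$-mass. Finally, $\ell^{-m_0}\le\ell/\sqrt q$.
\end{proof}

\section{What the moments do not determine}\label{s-limits}

Let $k$ be maximal with $\ell^k<\sqrt q$. Theorem \ref{moments} concerns ordinary moments of rank at most $k$ and signed moments of rank at most $k-1$. We show that the ordinary moments alone cannot give a relative error below $\ell^{-k-1}$, and that the two kinds together cannot give one below $\ell^{-(k+1)^2}$. So no other use of Theorem \ref{moments} improves the constant $\frac14$ in the exponent.

\begin{prop}\label{limits} For each $k\ge0$ there are probability measures $\nu_1,\nu_2$ on the support of $\mu$ with
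\[\nu_1(0)=(1+\ell^{-k-1})\,\mu(0),\qquad\nu_2(0)=(1+\ell^{-(k+1)^2})\,\mu(0),\]
whose $G^\bullet$-moments equal $1/S(G)$ whenever $\rk G\le k$. Moreover, the signed $G^\bullet$-moment of $\nu_2$ vanishes whenever $\rk G\le k-1$.
\end{prop}

\begin{proof}
We first claim that for every $G^\bullet$ of rank $r$,
\begin{equation}\label{tilt}
\sum_{\rk A=r+s}\mu(A^\bullet)\,\#\Sur(A^\bullet,G^\bullet)=w_s/S(G).
\end{equation}
By \cite[Theorem 8.7]{LST}, $\mu$ is the limiting law of the cokernel of $X+\ell^n$, for $X$ Haar-random in $\mathfrak{sp}_{2g}(\Z_\ell)$. View $X$ as a symmetric matrix, and condition on a given surjection $T\to G$ inducing a morphism to $G^\bullet$. By the proof of \cite[Theorem 8.4]{LST}, in a suitable basis the first $r$ rows and columns of $X$ then vanish modulo $\ell$, and the remaining block is uniformly random. The number $s$ is the corank of this block modulo $\ell$, and its law tends to $(w_s)$ \cite[proof of Lemma 8.15]{LST}. Fatou's lemma now gives the inequality $\le$ in \eqref{tilt}. Both sides sum over $s$ to $1/S(G)$, so equality holds. In particular the rank has law $(w_s)$ under $\mu$, and the signed moments of $\mu$ vanish because $\Phi(-\ell)=0$.

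Consider a measure $\nu(A^\bullet)=(1+a_{\rk A})\mu(A^\bullet)$ with $|a_s|\le1$, and put $\Delta(x)=\sum_sa_sw_sx^s$. By \eqref{tilt}, passing from $\mu$ to $\nu$ changes the $G^\bullet$-moment by $S(G)^{-1}\sum_sa_{r+s}w_s$. Whether this vanishes depends only on $r$. Summing over $\cE(\F_\ell^r)$, we see that it vanishes if and only if
\[\sum_sa_sw_s\prod_{i=0}^{r-1}(\ell^s-\ell^i)=0.\]
So the moments of rank at most $k$, including the total mass, are unchanged if $\Delta$ vanishes at $1,\ell,\dots,\ell^k$. In the same way, the signed moments of rank at most $k-1$ are unchanged if $\Delta$ vanishes at $-\ell,\dots,-\ell^k$. We take
\[\Delta_1=c_\ell\,\ell^{-k-1}\prod_{i=0}^k(1-\ell^{-i}x),\qquad\Delta_2=c_\ell\,\ell^{-(k+1)^2}(1-x)\prod_{i=1}^k(1-\ell^{-2i}x^2).\]

It remains to check that $|a_s|\le1$. The coefficient of $x^s$ in $\Delta_1$ is at most $\ell^{s-k-1}w_s$ in absolute value, and it is zero for $s>k+1$. The polynomial $\Delta_2$ has degree $2k+1$. For $j\le k$, its coefficients of $x^{2j}$ and $x^{2j+1}$ have absolute value at most
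\[\frac{c_\ell\,\ell^{-(k+1)^2}}{\prod_{i=1}^j(\ell^{2i}-1)}\le w_{2j+1}\le w_{2j}.\qedhere\]
\end{proof}

\end{document}
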